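# The Lipschitz isomorphism problem for separable operator spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the almost complete Lipschitz geometry of a separable operator space determines its almost complete real-linear structure. Lipschitz embeddings into arbitrary targets, and Lipschitz equivalences, can be replaced by linear ones with an arbitrarily small loss in distortion. Both statements are false for Banach spaces. A single matrix level already forces linearity: distortion below $\sqrt n/3$ at level $n$ yields a linear embedding, and for a bijection distortion below $n/9$ yields a linear isomorphism. Both orders are optimal. Without separability, almost completely coarsely equivalent spaces have almost completely isomorphic duals, and every completely Lipschitz in small scale embedding yields a complete real-linear embedding.

## 1. Introduction

Operator spaces are complex and complete; see [Pi] for background. **Linear means bounded and real-linear**, unless we say complex-linear.

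For a map $f:X\to Y$, let $f_n:M_n(X)\to M_n(Y)$ apply $f$ entrywise. Put
$$\operatorname{Lip}_n(f)=\operatorname{Lip}(f_n),\qquad D_n(f)=\operatorname{Lip}(f_n)\operatorname{Lip}(f_n^{-1}).$$
In the second formula $f$ is injective, and the inverse is defined on the range. We follow the terminology of [BC1, BCS].

- $X$ *almost completely Lipschitz embeds* into $Y$, with constant $K$, if there are maps $f^n:X\to Y$ with $D_n(f^n)\le K$ for all $n$. If the $f^n$ are bijections, the spaces are *almost completely Lipschitz equivalent*. Requiring the $f^n$ to be linear defines *almost complete linear* embeddings and isomorphisms.
- $(f^n)$ is an *almost complete coarse embedding* if there are nondecreasing $\rho,\omega:[0,\infty)\to[0,\infty)$, with $\rho(t)\to\infty$, such that for all $n$
$$\rho(\|x-y\|)\le\|f^n_n(x)-f^n_n(y)\|\le\omega(\|x-y\|)\qquad(x,y\in M_n(X)).$$
It is an *almost complete coarse equivalence* if there is also such a sequence $g^n:Y\to X$ for which each map $g^nf^n-\mathrm{id}$ and $f^ng^n-\mathrm{id}$ is bounded.

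The basic question of the subject is how much linear structure these notions retain.

### Previous results

Braga and Chávez-Domínguez [BC1] proved that a single map whose amplifications are equi-coarse is affine. Consequently, an almost complete coarse embedding into $Y$ gives a linear embedding into an ultrapower of $Y$.

Braga, Chávez-Domínguez and Sinclair [BCS] obtained linear embeddings of a separable $X$ into $Y$ itself in two cases: when the nonlinear embedding is almost completely isometric, and when it is almost completely Lipschitz and $Y$ is a dual operator space. They also found a nonseparable Lipschitz counterexample, in which the obstruction already occurs at the Banach space level.

Braga [Br] and Braga and Oikhberg [BO] found counterexamples whose obstruction is matricial. These concern a weaker notion, which controls only bounded sets.

Braga and Chávez-Domínguez [BC2] introduced a small scale theory. They showed that its embeddings preserve a numerical invariant of homogeneous Hilbertian spaces. Chávez-Domínguez and Dimant [CD] recently constructed the corresponding free spaces.

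These results leave open the separable Lipschitz case, both for embeddings into general targets and for equivalences. Banach space theory suggests negative answers. Every separable Banach space Lipschitz embeds into $c_0$ [Ah]. Lipschitz equivalent separable Banach spaces need not be isomorphic [OAI], even when their Lipschitz distance is one [Ta].

### New results

For operator spaces both answers are positive.

**Theorem 1.** *Let $X$ be a separable operator space, let $Y$ be any operator space, and let $\varepsilon>0$.*

*(a) If $X$ almost completely Lipschitz embeds into $Y$ with constant $K$, then it almost completely linearly embeds into $Y$ with constant $K+\varepsilon$.*

*(b) If $X$ and $Y$ are almost completely Lipschitz equivalent with constant $K$, then they are almost completely linearly isomorphic with constant $K+\varepsilon$.*

The conclusion has the strongest possible form. Almost complete linear embeddability does not imply complete embeddability [BC1, Theorem 4.2]. Complex-linearity cannot be required either. The identity $\mathrm{MIN}(E)\to\mathrm{MIN}(\overline E)$ is isometric at every level, whereas $E$ and $\overline E$ need not be complex isomorphic [Bo].

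Theorem 1 follows from a statement about a single map.

**Theorem 2.** *Let $X$ be separable and let $f:X\to Y$ be Lipschitz. There is a linear $T:X\to Y$ such that, for all $k\ge1$ and $n\ge4$,*
$$\|T_k\|\le \operatorname{Lip}_k(f),\qquad \operatorname{Lip}_k(f-T)\le \frac{3}{\sqrt n}\operatorname{Lip}_{kn}(f),$$
*and the following hold.*

*(a) If $f$ is injective and $D_{kn}(f)<\sqrt n/3$, then $T$ is an embedding and*
$$D_k(T)\le \frac{D_k(f)}{1-3D_{kn}(f)/\sqrt n}.$$

*(b) If $f$ is bijective and $D_{kn}(f)<n/9$, then $T$ is an isomorphism onto $Y$ and*
$$D_k(T)\le \frac{D_k(f)}{1-9D_{kn}(f)/n}.$$

The two thresholds have different orders. Both are sharp, already for $k=1$.

**Theorem 3.** *(a) Let $H$ be the column Hilbert space $\ell_2$. There are a separable operator space $Y$ containing no linear copy of $\ell_2$, and maps $f^n:H\to Y$, such that $D_n(f^n)\le10\sqrt n$ for all $n$.*

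*(b) There are separable operator spaces $X,Y$ that are not isomorphic as real Banach spaces, and a bijection $f:X\to Y$ with $D_n(f)=O(n)$.*

Part (b) uses the construction in the preprint [OAI]. No other result here depends on it.

Next comes a global Ribe-type theorem, with no separability assumption.

**Theorem 4.** *Let $X,Y$ be operator spaces.*

*(a) If $X$ almost completely coarsely embeds into $Y$, then it almost completely linearly embeds into $Y^{**}$. If $Y$ is complemented in $Y^{**}$ as a Banach space, the target can be taken to be $Y$.*

*(b) If $X$ and $Y$ are almost completely coarsely equivalent, then $X^*$ and $Y^*$ are almost completely linearly isomorphic.*

*(c) Suppose in (b) that $Y$ is complemented in $Y^{**}$ as a Banach space, or that $Y$ is $c_0$ or $\mathcal K(\ell_2)$. Then $X$ and $Y$ are almost completely linearly isomorphic.*

Part (c) covers all reflexive spaces, all dual spaces, and all noncommutative $L_p$-spaces for $1\le p\le\infty$. By contrast, uniform homeomorphisms of Banach spaces do not even preserve reflexivity [Ri].

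Theorem 1 needs both the Lipschitz condition and separability, even when there is no Banach space obstruction.

**Theorem 5.** *There are operator spaces $X,Y$, isomorphic as complex Banach spaces, such that every linear embedding $T:X\to Y$ satisfies $D_k(T)\ge\sqrt k/2$ for all $k$. They can be chosen to satisfy either one of the following.*

*(a) $X$ and $Y$ are separable and almost completely coarsely equivalent, through bijections $f^n$ for which the maps $f^n_n$ and their inverses are equi-uniformly continuous.*

*(b) $X$ and $Y$ are almost completely Lipschitz equivalent.*

Part (a) removes the restriction to bounded sets from [BO, Theorem 1.4]. Finally, the small scale embeddings of [BC2] determine the full operator space structure.

**Theorem 6.** *Let $f:B_X\to Y$ be such that every $f_n$ is $L$-Lipschitz on $B_{M_n(X)}$. Then $f$ has a real Fréchet derivative $T$ at $0$, and $\sup_n\|T_n\|\le L$.*

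*If also $\|f_n(x)-f_n(y)\|\ge c\|x-y\|$ on all these balls, with $c>0$, then $\|T_nx\|\ge c\|x\|$ for all $n$ and all $x\in M_n(X)$. If moreover $f(B_X)$ is a neighbourhood of $f(0)$, then $T$ is onto.*

We also answer negatively the extension problem posed in [BCS, Section 3.2].

### Sources of the methods

Hadamard matrices were used in [BC1, BC2] to show that midpoints are preserved. We use them with two independent base points, which controls the nonlinearity of a map in the Lipschitz norm. We combine this with the averaging method of Godefroy and Kalton [GK], and with invariant means as in [BL, Chapter 7].

The passage through all scales in Theorem 3(a) follows Aharoni [Ah]. Theorem 5 combines Kalton's free spaces [Ka] with weighted $\ell_1$-sums of the kind used in [Br, BO]. The iteration in Theorem 6 is Hyers's classical method for approximately additive maps.

## 2. Increments hardly depend on the base point

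For $x\in M_n(X)$ we have
$$\max_{i,j}\|x_{ij}\|\le\|x\|\le\Big(\sum_{i,j}\|x_{ij}\|^2\Big)^{1/2}\le n\max_{i,j}\|x_{ij}\|,\qquad \Big\|\sum_{i,j}x_{ij}\Big\|\le n\|x\|.\tag{1}$$
Padding matrices with zeros shows that upper and lower distance estimates for $f_n$ also hold for $f_k$ when $k\le n$. Write $J_n$ for the all-ones matrix, and put $\Delta_hf(x)=f(x+h)-f(x)$.

**Lemma 2.1.** *Let $m\ge4$ be a power of $2$, and let $x,y,h\in X$. There are $u,v\in M_m(X)$, with entries in $\{x,x+h,y,y+h\}$, such that $\|u-v\|=\sqrt m\,\|h\|$ and*
$$\|\Delta_hf(x)-\Delta_hf(y)\|\le\frac2m\,\|f_m(u)-f_m(v)\|$$
*for every map $f$ from these four points into an operator space.*

*Proof.* There is a matrix $W\in\{\pm1\}^{m\times m}$ with $W^{\mathsf T}W=mI$ whose entries sum to zero. For $m=4$, change the signs of two rows of $J_4-2I_4$. For larger $m$, tensor this matrix with copies of $\begin{pmatrix}1&1\\1&-1\end{pmatrix}$.

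Set
$$(u_{ij},v_{ij})=\begin{cases}(x+h,\;x)&\text{if }W_{ij}=1,\\ (y,\;y+h)&\text{if }W_{ij}=-1.\end{cases}$$
Then $u-v=W\otimes h$ has norm $\sqrt m\|h\|$. The entries of $f_m(u)-f_m(v)$ sum to $\frac{m^2}{2}(\Delta_hf(x)-\Delta_hf(y))$. Apply the last inequality in (1). ∎

For a Lipschitz map between Banach spaces, define
$$\nu(f)=\sup_{x,y,\ h\ne0}\frac{\|\Delta_hf(x)-\Delta_hf(y)\|}{\|h\|}.$$
Given $n\ge4$, let $m$ be the power of $2$ in $(n/2,n]$. Apply Lemma 2.1 to $f_k:M_k(X)\to M_k(Y)$. Since $2/\sqrt m\le3/\sqrt n$, we obtain
$$\nu(f_k)\le\frac3{\sqrt n}\operatorname{Lip}_{kn}(f).\tag{2}$$

The extension problem of [BCS] asks whether a real-valued function on a subset of an operator metric space can always be extended without increasing $\operatorname{Lip}_n$. The answer is negative for every $n\ge10$.

**Corollary 2.2.** *Let $n\ge4$. Define $f$ on $\{0,1,n+1\}\subset\mathbb R\subset\mathbb C$ by $f(1)=1$ and $f(0)=f(n+1)=0$. Then $\operatorname{Lip}_n(f)=1$, but every extension $F:\mathbb R\to\mathbb R$ has $\operatorname{Lip}_n(F)\ge\sqrt n/3$.*

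*Proof.* If some entry of $x-y$ has modulus at least $n$, then $\|f_n(x)-f_n(y)\|\le n\le\|x-y\|$. Otherwise $f_n(x)-f_n(y)=x-y$. Hence $\operatorname{Lip}_n(f)=1$.

An extension has $\Delta_1F(0)=1$, and $\Delta_1F(j)\le0$ for some $j\in\{1,\dots,n\}$. Apply Lemma 2.1 with $m\in(n/2,n]$. ∎

## 3. Proof of Theorems 1 and 2

Let $f:E\to F$ be a Lipschitz map between real Banach spaces. Call a linear map $T:E\to F$ a *mean derivative* of $f$ if, for some compactly supported Borel probability measure $\mu$ on $E$,
$$Th=\lim_{t\to0}\frac1t\int\Delta_{th}f(x)\,d\mu(x)\qquad(h\in E).\tag{3}$$
The limit is in norm. The next lemma is the averaging argument of [GK, Theorem 3.1].

**Lemma 3.1.** *If $E$ is separable, every Lipschitz map $f:E\to F$ has a mean derivative.*

*Proof.* Choose $(e_j)$ with dense span and $\sum\|e_j\|<\infty$. Let $\mu$ be the law of $\sum s_je_j$, where the $s_j$ are independent and uniform on $[0,1]$. Let $\mu_j$ be the law of the same sum with its $j$-th term omitted. Put $G(z)=\int f(z+x)\,d\mu(x)$. Then
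$$G(z+te_j)=\int_t^{1+t}\!\!\int f(z+se_j+x)\,d\mu_j(x)\,ds.$$
So the derivative of $G$ at $z$ in direction $e_j$ exists and equals $\int\Delta_{e_j}f(z+x)\,d\mu_j(x)$. This is continuous in $z$.

Hence $(t_1,\dots,t_d)\mapsto G(\sum_{j\le d} t_je_j)$ is $C^1$ for every $d$. The limit (3) therefore exists and is linear on the span of the $e_j$. The maps $h\mapsto(G(th)-G(0))/t$ are all $\operatorname{Lip}(f)$-Lipschitz, so convergence and linearity extend to $E$. ∎

**Proposition 3.2.** *Let $T$ be a mean derivative of $f:E\to F$.*

*(i) $\|T\|\le\operatorname{Lip}(f)$ and $\operatorname{Lip}(f-T)\le\nu(f)$.*

*(ii) Suppose that $E,F$ are separable, that $f$ is bijective with Lipschitz inverse $g$, and that $\kappa=\nu(f)\nu(g)<1$. Then $T$ is an isomorphism onto $F$, and $\|T^{-1}\|\le\operatorname{Lip}(g)/(1-\kappa)$.*

*Proof.* (i) The first bound follows from (3). For the second, write
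$$\Delta_hf(z)=\sum_{i=0}^{N-1}\Delta_{h/N}f(z+ih/N).$$
This gives $\|\Delta_hf(z)-N\Delta_{h/N}f(x)\|\le\nu(f)\|h\|$ for every $x$. Integrating in $x$ and letting $N\to\infty$, we get $\|\Delta_hf(z)-Th\|\le\nu(f)\|h\|$.

(ii) Let $S$ be a mean derivative of $g$. By (i), $\operatorname{Lip}(g-S)\le\nu(g)$.

*Lower bound.* Fix $h\in E$. For $t>0$, put $w_t(x)=\Delta_{th}f(x)-tTh$. By (i) and (3),
$$\|w_t(x)\|\le t\,\nu(f)\|h\|,\qquad\int w_t\,d\mu=o(t).$$
The point $x+th=g\big(f(x)+w_t(x)+tTh\big)$ lies within $t\operatorname{Lip}(g)\|Th\|$ of $g(f(x)+w_t(x))$. The latter point lies within $\nu(g)\|w_t(x)\|$ of $x+Sw_t(x)$. Therefore
$$\|th-Sw_t(x)\|\le t\operatorname{Lip}(g)\|Th\|+t\kappa\|h\|.$$
Integrate the vector on the left against $\mu$, divide by $t$, and let $t\to0$. This yields
$$(1-\kappa)\|h\|\le\operatorname{Lip}(g)\|Th\|.$$

*Surjectivity.* The range of $T$ is now known to be closed. Suppose $\varphi\in F^*$ annihilates it. Then $\varphi\circ f=\varphi\circ(f-T)$ has Lipschitz constant at most $\|\varphi\|\nu(f)$.

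Fix $z\in F$. The point $x+tSz$ lies within $t\nu(g)\|z\|$ of $g(f(x)+tz)$. At the latter point, $\varphi\circ f$ takes the value $\varphi(f(x))+t\varphi(z)$. Hence
$$\big|\varphi(\Delta_{tSz}f(x))-t\varphi(z)\big|\le t\kappa\|\varphi\|\|z\|.$$
Integrate, divide by $t$, and let $t\to0$. Since $\varphi(TSz)=0$, we get $|\varphi(z)|\le\kappa\|\varphi\|\|z\|$ for every $z$. Thus $\varphi=0$. ∎

*Proof of Theorem 2.* Let $T$ be a mean derivative of $f$, with measure $\mu$. Applying (3) entrywise shows that $T_k$ is a mean derivative of $f_k$, with respect to the image of $\mu$ under $x\mapsto J_k\otimes x$. The first two estimates follow from Proposition 3.2(i) and (2).

For (a), and $h\in M_k(X)$,
$$\|T_kh\|\ge\|f_k(h)-f_k(0)\|-\nu(f_k)\|h\|\ge\frac{1-3D_{kn}(f)/\sqrt n}{\operatorname{Lip}(f_k^{-1})}\,\|h\|.$$
For (b), apply (2) to both $f$ and $f^{-1}$. This gives $\nu(f_k)\nu(f_k^{-1})\le9D_{kn}(f)/n$. Now apply Proposition 3.2(ii) to $f_k$. ∎

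*Proof of Theorem 1.* Fix $k$ and apply Theorem 2 to the map $f^{kn}$. For large $n$ we obtain a linear $T$ with $D_k(T)\le K+\varepsilon$. It is onto if $f^{kn}$ is onto. ∎

## 4. The thresholds are sharp

Let $H$ be a column Hilbert space. An element $x\in M_n(H)$ is an operator from $\ell_2^n$ to $H^n$. Comparing its Hilbert–Schmidt and operator norms gives $\sum\|x_{ij}\|^2\le n\|x\|^2$. By (1), every Lipschitz map $f$ from $H$ into an operator space satisfies
$$\operatorname{Lip}_n(f)\le\sqrt n\operatorname{Lip}(f).\tag{4}$$

### 4.1. Proof of Theorem 3(a)

We will construct a $5$-Lipschitz map from whose values any $n^2$ given differences can be approximately recovered by one linear contraction.

**Lemma 4.1.** *Let $E$ be a finite-dimensional real Hilbert space, let $N\in\mathbb N$, and let $s,\gamma>0$. There is a finite family of $1$-Lipschitz maps $\psi:E\to E$, with $\psi(0)=0$ and $\sup\|\psi\|\le2N^2s$, having the following property. Whenever $\|u_p-v_p\|\le s$ for $p=1,\dots,N$, some member satisfies*
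$$\|\psi(u_p)-\psi(v_p)-(u_p-v_p)\|\le\gamma\qquad(p\le N).$$

*Proof.* Let $\mathcal S$ be the set of continuous $4Ns$-periodic functions on $\mathbb R$ that vanish at $0$ and have constant slope $\pm1$ on each cell $[js,(j+1)s]$. It is finite, and its members are bounded by $2Ns$.

Any $N$ intervals of length at most $s$ are covered by $2N$ cells. Prescribe slope $1$ on $2N$ residue classes of cells modulo $4N$, including the classes of these cells. Prescribe slope $-1$ on the other classes. This gives a member of $\mathcal S$ with slope $1$ on all $N$ intervals.

Fix a finite $\gamma$-net of $sB_E$. For each $N$-tuple from the net, fix an orthonormal basis $w_1,\dots,w_d$ of its span, where $d\le N$. Take all the maps
$$\psi(u)=\sum_{i\le d}\phi_i(\langle u,w_i\rangle)\,w_i,\qquad\phi_i\in\mathcal S.$$
They have the required bounds.

Given the pairs, choose a tuple approximating $(u_p-v_p)_p$. Choose each $\phi_i$ with slope $1$ between $\langle u_p,w_i\rangle$ and $\langle v_p,w_i\rangle$, for all $p$. Then $\psi(u_p)-\psi(v_p)$ is the orthogonal projection of $u_p-v_p$ onto the span of the tuple. It therefore lies within $\gamma$ of $u_p-v_p$. ∎

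Now let $H$ be the column space $\ell_2$. Fix $n$ and set
$$N=n^2,\quad\eta=\frac1{32n},\quad\sigma=\frac{\eta}{2N^2},\quad\Lambda=\frac{2N}{\sigma^2}+1,\quad\gamma=\frac\eta\Lambda.$$
For a nonempty finite interval $I\subset\mathbb N$, let $P_I$ be the coordinate projection. Let $\mathcal P_I$ be the family from Lemma 4.1 on $\ell_2(I)$, with $s=1$ if $|I|=1$ and $s=\sigma$ otherwise. All these maps are bounded by $2N^2$. Those with $|I|>1$ are bounded by $\eta$.

Define
$$\tau_I(x)=\|(x_j)_{j\ge\max I}\|,\qquad\theta_I(x)=\min\{1,\max\{0,\tau_I(x)/\eta-1\}\}.$$
The function $\theta_I$ is $\eta^{-1}$-Lipschitz. It vanishes where $\tau_I\le\eta$ and equals $1$ where $\tau_I\ge2\eta$. For $\psi\in\mathcal P_I$, put
$$g_{I,\psi}(x)=\theta_I(x)\,\psi(P_Ix).$$
A *chain* is a list $\alpha=(I_l,\psi_l)_{l\le m}$ with $m\le\Lambda$, $I_1<\dots<I_m$ and $\psi_l\in\mathcal P_{I_l}$. Put $G_\alpha=\sum_lg_{I_l,\psi_l}:H\to H$.

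**Step 1: a tail estimate.** For every chain, every $x\in H$ and every $c>0$,
$$\sum_{l:\ \tau_{I_l}(x)\le c\eta}\|\psi_l(P_{I_l}x)\|^2\le(1+c^2)\eta^2.\tag{5}$$
To see this, let $l_0$ be the first index in the sum, and use $\|\psi_l(P_{I_l}x)\|\le\|P_{I_l}x\|$. The terms with $l>l_0$ sum to at most $\tau_{I_{l_0}}(x)^2\le c^2\eta^2$. If $I_{l_0}$ is a singleton, the term $l_0$ can be included in this bound. Otherwise that term is at most $\eta^2$.

**Step 2: each $G_\alpha$ is $5$-Lipschitz.** By subdividing segments, it suffices to treat $\|x-y\|\le\eta$. Write
$$G_\alpha(x)-G_\alpha(y)=\sum_l\theta_{I_l}(x)\big(\psi_l(P_{I_l}x)-\psi_l(P_{I_l}y)\big)+\sum_l\big(\theta_{I_l}(x)-\theta_{I_l}(y)\big)\psi_l(P_{I_l}y).$$
By orthogonality, the first sum has norm at most $\|x-y\|$. Only indices with $\tau_{I_l}(y)\le3\eta$ contribute to the second. By (5), its norm is at most $\sqrt{10}\,\|x-y\|$.

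**Step 3: recovering $N$ differences.** Suppose that $h_p=x_p-y_p$ has norm at most $1$ for $p\le N$. We claim that some chain satisfies
$$\|G_\alpha(x_p)-G_\alpha(y_p)-h_p\|\le8\eta\qquad(p\le N).\tag{6}$$
Choose $b$ with $\|h_p-P_{[1,b]}h_p\|\le\eta$ for all $p$. Call $\sum_p\|P_Ih_p\|^2$ the mass of $I$. Partition $[1,b]$ into as few intervals $I_1<\dots<I_m$ as possible, each a singleton or of mass at most $\sigma^2$.

By minimality, any two adjacent intervals have total mass greater than $\sigma^2$. The total mass is at most $N$, so $m\le\Lambda$. Choose $\psi_l$ by Lemma 4.1 for the pairs $(P_{I_l}x_p,P_{I_l}y_p)$.

The map $G^0=\sum_l\psi_l\circ P_{I_l}$ satisfies
$$\|G^0(x_p)-G^0(y_p)-h_p\|\le\Lambda\gamma+\eta=2\eta.$$
By (5) with $c=2$, we have $\|G^0(x)-G_\alpha(x)\|\le3\eta$ for every $x$. This proves (6).

**Step 4: the embedding.** Let $V_n$ be the complex $c_0$-sum of the spaces $\ell_2(I)$, indexed by the triples $(j,I,\psi)$ with $j\in\mathbb Z$ and $\psi\in\mathcal P_I$. Define complex-linear maps $R_{j,\alpha}:V_n\to H$ by
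$$R_{j,\alpha}v=\sum_lv_{j,I_l,\psi_l}.$$
Renorm $V_n$ by $\|v\|=\sup_{j,\alpha}\|R_{j,\alpha}v\|$. This norm lies between the original norm and $\sqrt\Lambda$ times it. Hence $V_n$ is isomorphic to a subspace of $c_0$. Give $V_n$ its maximal operator space structure, so that every $R_{j,\alpha}$ is completely contractive.

Set
$$f^n(x)=\big(2^jg_{I,\psi}(2^{-j}x)\big)_{j,I,\psi}.$$
This vector belongs to $V_n$, for three reasons:

- For fixed $j$, only finitely many coordinates are nonzero, because $\tau_I(x)\to0$ as $\max I\to\infty$.
- All coordinates with $2^{-j}\|x\|\le\eta$ vanish.
- The coordinates at scale $j$ have norm at most $2^{j+1}N^2$, which tends to $0$ as $j\to-\infty$.

We have $R_{j,\alpha}f^n(x)=2^jG_\alpha(2^{-j}x)$. Step 2 gives $\operatorname{Lip}(f^n)\le5$, and (4) gives $\operatorname{Lip}_n(f^n)\le5\sqrt n$.

For the lower bound, take $x,y\in M_n(H)$ with $r=\|x-y\|>0$. Choose $j$ with $r\le2^j<2r$. Apply (6) to the $n^2$ pairs of corresponding entries of $2^{-j}x$ and $2^{-j}y$. By (1),
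$$\big\|(R_{j,\alpha})_n\big(f^n_n(x)-f^n_n(y)\big)-(x-y)\big\|\le n\cdot8\eta\,2^j\le r/2.$$
Thus $\|f^n_n(x)-f^n_n(y)\|\ge r/2$, and $D_n(f^n)\le10\sqrt n$.

**Step 5: the target.** Let $Y=(\bigoplus_nV_n)_{c_0}$, and suppose $T:\ell_2\to Y$ is a linear embedding. Finite sums of the $V_n$ embed into $c_0$, so they contain no copy of $\ell_2$. Hence no finite set of coordinates of $T$ is bounded below on a finite-codimensional subspace.

We can therefore choose inductively an orthonormal sequence $(u_i)$ and disjoint finite sets $A_i\subset\mathbb N$ such that $Tu_i$ is within $2^{-i}$ of its restriction to $A_i$. Then $\|T\sum_{i\le d}u_i\|\le\|T\|+1$ for all $d$, while $\|\sum_{i\le d}u_i\|=\sqrt d$. This is a contradiction. ∎

### 4.2. Proof of Theorem 3(b)

For a Banach space $A$, let $\ell_1^w(A)$ be the space of sequences with finite norm $\sum_{i\ge1}2^{-i}\|a_i\|$. For a linear map $Q:A\to G$, let
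$$Z_Q=\{(a,(Qa_i)_i):a\in\ell_1^w(A),\ Qa_i\to0\}\subset\ell_1^w(A)\oplus_\infty c_0(G).$$
We use the following facts about real Banach spaces from [OAI, Sections 2–5]; see also [Ta].

1. There are separable Hilbert spaces $U$ and $V=\ell_2$, and a bi-Lipschitz bijection $\Theta:G=U\oplus_2V\to U$ fixing $0$, with the following property. Let $\delta:G\to E=\mathcal F(G)$ be the canonical isometry into the Lipschitz-free space. Then the linear map $q:E\to U$ determined by $q\delta=\Theta-\pi_U$ is completely continuous.
2. If $E$ is weakly sequentially complete and $q:E\to U$ is completely continuous, then $Z_q$ contains no linear copy of $c_0(\ell_2)$.

The space $\mathcal F(G)$ is weakly sequentially complete by [ANPP, Corollary 2.5].

Complexify $E,U,V$, and let $\Theta,\delta,q$ act separately on real and imaginary parts. Then $q$ is complex-linear and completely continuous, and $E$ is weakly sequentially complete. Also $\delta$ is Lipschitz, $\Theta$ is a bi-Lipschitz bijection, and $q\delta=\Theta-\pi_U$.

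As in [OAI], define $Q:E\oplus_1V\to G$ and $\Phi:E\oplus_1V\to E$ by
$$Q(e,v)=(qe,v),\qquad\Phi(a)=\pi_Ea+\delta(Qa).$$
Substitution shows that $q\Phi=\Theta Q$ and that $\Phi$ has inverse
$$\Phi^{-1}(e)=(e,0)+\zeta(qe),\qquad\zeta(u)=\big(-\delta(\Theta^{-1}u),\ \pi_V\Theta^{-1}u\big).$$
Applying $\Phi$ coordinatewise thus gives a bijection $f:X=Z_Q\to Y=Z_q$. These separable spaces are not real isomorphic, since $X$ contains $c_0(V)$ and $Y$ does not.

Give $G$ and $U$ their column structures, and give the spaces $\ell_1^w$ their minimal structures. Give $X$ and $Y$ the induced structures. We estimate the two components of $f$.

The $c_0(U)$-component is $(\Theta(Qa_i))_i$. By (4), its $n$-th Lipschitz constant is at most $\sqrt n\operatorname{Lip}(\Theta)$.

The $\ell_1^w(E)$-component is
$$(\pi_Ea_i)_i+\sum_i\iota_i\delta(Qa_i),$$
where the $i$-th coordinate inclusion $\iota_i$ has norm $2^{-i}$. The first term is a complex-linear contraction into a minimal space, hence a complete contraction. By (4), the $i$-th summand has $n$-th Lipschitz constant at most $2^{-i}\sqrt n\operatorname{Lip}(\delta)$.

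Thus $\operatorname{Lip}_n(f)=O(\sqrt n)$. The same argument, with $\Theta^{-1}$ and $\zeta$, gives $\operatorname{Lip}_n(f^{-1})=O(\sqrt n)$. ∎

## 5. Proof of Theorem 4

Let $(f^n)$ be an almost complete coarse embedding. Subtracting constants, we may assume $f^n(0)=0$. In the case of an equivalence we likewise assume $g^n(0)=0$, and use the same $\rho,\omega$ for both sequences.

Put $L=\omega(1)$. Subdividing segments gives
$$\|f^n_k(x)-f^n_k(y)\|\le L(\|x-y\|+1)\qquad(k\le n).$$
For $n\ge4$, Lemma 2.1 with $y=0$ now gives
$$\|\Delta_hf^n(x)-f^n(h)\|\le\varepsilon_n(\|h\|+1),\qquad\varepsilon_n=3L/\sqrt n.$$

Let $\mathfrak m$ be a translation-invariant mean on the discrete abelian group $X$. Define $A^n:X\to Y^{**}$ by
$$\langle A^nh,y^*\rangle=\mathfrak m\big(x\mapsto\langle\Delta_hf^n(x),y^*\rangle\big).$$
The identity $\Delta_{h+h'}f(x)=\Delta_hf(x+h')+\Delta_{h'}f(x)$ shows that $A^n$ is additive.

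For $h\in M_k(X)$, the element $A^n_kh$ of $M_k(Y^{**})=M_k(Y)^{**}$ lies in the weak\* closed convex hull of the increments $f^n_k(J_k\otimes x+h)-f^n_k(J_k\otimes x)$. Hence $\|A^n_kh\|\le L(\|h\|+1)$ for $k\le n$. An additive map that is bounded on the unit ball is linear. By scaling and by the preceding increment estimate,
$$\|A^n_k\|\le L\quad(k\le n),\qquad\|A^nh-f^n(h)\|\le\varepsilon_n(\|h\|+1)\quad(h\in X).\tag{7}$$

**Lemma 5.1.** *Let $T^n:X\to Y^{**}$ be linear maps with $\|T^nh-f^n(h)\|\le\delta_n(\|h\|+1)$, where $\delta_n\to0$. Choose $r$ with $\rho(r)\ge2$. For each $k$ and all sufficiently large $n$,*
$$D_k(T^n)\le r(2L+1).$$
*If the $T^n$ take values in $Y$ and $(f^n)$ is an equivalence, then $T^n$ is onto $Y$ for large $n$.*

*Proof.* By (1), $\|T^n_kh-f^n_k(h)\|\le k\delta_n(\|h\|+1)$. For large $n$, it follows that $\|T^n_kh\|\le2L+1$ when $\|h\|=1$, and $\|T^n_kh\|\ge1$ when $\|h\|=r$. This proves the first claim.

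For the second, there is a constant $C_n$ such that
$$\|T^ng^n(y)-y\|\le L\delta_n\|y\|+C_n\qquad(y\in Y).$$
Scaling $y$ gives $\operatorname{dist}(y,T^nX)\le L\delta_n\|y\|$. For large $n$ the range is closed and $L\delta_n<1$. By Riesz's lemma the range is $Y$. ∎

*Proof of (a).* Apply Lemma 5.1 to $A^n$. If $P:Y^{**}\to Y$ is a bounded projection, apply it to $PA^n$, with $\delta_n=\|P\|\varepsilon_n$. ∎

*Proof of (b).* For linear $A:X\to Y^{**}$, define $A':Y^*\to X^*$ by
$$\operatorname{Re}\langle A'y^*,x\rangle=\operatorname{Re}\langle Ax,y^*\rangle.$$
Then $\|A'\|=\|A\|$. We claim that $\|A'_k\|\le2\|A_k\|$.

Write $A=A^++A^-$, where $A^\pm x=\frac12(Ax\mp iA(ix))$. These are the complex-linear and conjugate-linear parts of $A$. They satisfy $\|A^\pm_k\|\le\|A_k\|$, and
$$\langle A'y^*,x\rangle=\langle A^+x,y^*\rangle+\overline{\langle A^-x,y^*\rangle}.$$
By Smith's lemma [Pi, Proposition 1.12], the norm of $M_k(X^*)$ is computed by matrix pairing with the unit ball of $M_k(X)$. Entrywise conjugation preserves the norm of a scalar matrix. The claim follows.

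Let $A=A^n$, and let $B:Y\to X^{**}$ be obtained from $g^n$ in the same way. For $\|x^*\|\le1$ and $h\in X$, compare successively the four numbers
$$\operatorname{Re}\langle A'B'x^*,h\rangle,\qquad\operatorname{Re}\langle Bf^n(h),x^*\rangle,\qquad\operatorname{Re}\,x^*(g^nf^n(h)),\qquad\operatorname{Re}\,x^*(h).$$
By (7), the first difference is at most $L\varepsilon_n(\|h\|+1)$ and the second is at most $\varepsilon_n(L\|h\|+L+1)$. The third is bounded independently of $h$.

Scaling $h$ gives $\|A'B'-I\|\le2L\varepsilon_n$. By symmetry, $\|B'A'-I\|\le2L\varepsilon_n$. Thus $A'$ is invertible for large $n$.

Given $k$, take $n\ge k$ so large that $2kL\varepsilon_n\le1/2$. By (1), $\|B'_kA'_k-I\|\le1/2$. Since $\|A'_k\|,\|B'_k\|\le2L$, we obtain $D_k(A')\le8L^2$. ∎

*Proof of (c).* In the complemented case, Lemma 5.1 shows that the maps $PA^n$ are eventually onto.

Let $Y$ be $c_0$ or $\mathcal K(\ell_2)$. By (b), $X^*$ is separable and has the bounded approximation property as a real Banach space. Hence $X$ is separable and has the $\lambda$-bounded approximation property for some $\lambda$.

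We use the Ando–Choi–Effros theorem [HWW, Theorem II.2.1]: an operator $u$ from such a space into a quotient by an M-ideal has a linear lifting of norm at most $\lambda\|u\|$.

The space $Y$ is an M-ideal in $Y^{**}$. Let $\pi:Y^{**}\to Y^{**}/Y$ be the quotient map. By (7) and scaling, $\|\pi A^n\|\le\varepsilon_n$. Lift $\pi A^n$ to $R^n:X\to Y^{**}$ with $\|R^n\|\le\lambda\varepsilon_n$. Then $A^n-R^n$ takes values in $Y$, and Lemma 5.1 applies with $\delta_n=(1+\lambda)\varepsilon_n$. ∎

## 6. Proof of Theorem 5

For (a), take $\Gamma=\mathbb N$ and $\omega(t)=\max\{t,\sqrt t\}$. For (b), take $\Gamma$ uncountable and $\omega(t)=t$.

Let $H$ be the column space $\ell_2(\Gamma)$. Let $F$ be the complexification of the real Lipschitz-free space over the metric space $(H,\omega(\|x-y\|))$. We use two known facts:

- In case (a), $F$ has the Schur property [Ka, Theorem 4.6].
- In case (b), every weakly compact subset of $F$ is separable [GK, Section 4].

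The canonical map $\delta:H\to F$ satisfies $\|\delta(x)-\delta(y)\|=\omega(\|x-y\|)$. Since $t\le\omega(t)$, there is a bounded complex-linear map $\beta:F\to H$ with $\beta\delta=\mathrm{id}$.

**The spaces.** Let $Z$ be the space of sequences $(z_n)$ in $F$ with finite norm
$$\|z\|=\sum_n\max\{\|\beta z_n\|,\ \|z_n\|/n\}.$$
It is an $\ell_1$-sum of spaces isomorphic to $F$. The map $Qz=\sum_n\beta z_n$ is a contraction into $H$. Give $Z$ the operator space structure induced by
$$z\mapsto(Qz,z)\in H\oplus_\infty\mathrm{MIN}(Z).$$
Put $Z_0=\ker Q$ and $W=\mathrm{MIN}\big(\ell_1(H\oplus Z_0\oplus Z)\big)$. Define
$$X=H\oplus_\infty Z_0\oplus_\infty W,\qquad Y=Z\oplus_\infty W.$$
Both are isomorphic to $W$ as complex Banach spaces. In case (a), both are separable.

**The equivalences.** Let $s^n(x)\in Z$ have $n$-th coordinate $\delta(x)$ and all other coordinates zero. Then $Qs^n=\mathrm{id}$. For $x,y\in M_n(H)$ and unit vectors $\xi,\eta\in\mathbb C^n$,
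$$\Big\|\sum_{i,j}\xi_i\eta_j\big(s^n(x_{ij})-s^n(y_{ij})\big)\Big\|\le\max\Big\{\|x-y\|,\ \frac1n\sum_{i,j}|\xi_i\eta_j|\,\omega(\|x-y\|)\Big\}\le\omega(\|x-y\|).$$
The supremum of the left side over $\xi,\eta$ is the minimal matrix norm. Hence $\|s^n_n(x)-s^n_n(y)\|\le\omega(\|x-y\|)$.

Define $f^n(x,z,w)=(s^n(x)+z,w)$. Its inverse is
$$(z,w)\mapsto(Qz,\ z-s^n(Qz),\ w).$$
At level $n$, both maps have modulus of continuity at most $2\omega$. This gives the required equivalence in each case.

**The obstruction.** It suffices to consider a linear embedding $T:H\to Y$. Let $T_Z$ be its $Z$-component. We first find an orthonormal sequence $(e_j)$ with $QT_Ze_j\to0$.

In case (a), $Z$ is an $\ell_1$-sum of Schur spaces, so it is a Schur space. Any orthonormal sequence works.

In case (b), each coordinate of $T_Z$ is weakly compact, so it has separable range. Thus $QT_Z$ is an operator with separable range on a Hilbert space. It vanishes on all but countably many vectors of the standard basis.

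Let $c_j\in M_k(H)$ have first column $(e_{j+1},\dots,e_{j+k})$ and zeros elsewhere. Then $\|c_j\|=\sqrt k$. Splitting scalars into real and imaginary parts gives
$$\|T_kc_j\|_{M_k(\mathrm{MIN}(Y))}=\sup_{\|\xi\|_2\le1}\Big\|\sum_i\xi_iTe_{j+i}\Big\|\le2\|T\|.$$
The norm of $T_kc_j$ in $M_k(Y)$ is the maximum of this quantity and $\|(QT_Z)_kc_j\|$. The latter tends to $0$ as $j\to\infty$. Therefore $D_k(T)\ge\sqrt k/2$. ∎

## 7. Proof of Theorem 6

We may assume $f(0)=0$. Suppose $\|x\|,\|h\|\le r$, where $0<r\le1/8$. Let $m\ge4$ be the power of $2$ in $(1/(4r),1/(2r)]$.

Apply Lemma 2.1 with $y=0$. The entries of $u$ and $v$ have norm at most $2r$, so both matrices lie in $B_{M_m(X)}$ by (1). Thus
$$\|f(x+h)-f(x)-f(h)\|\le\frac{2L\|h\|}{\sqrt m}\le4Lr^{3/2}.\tag{8}$$
For $\|h\|\le1/4$, apply (8) with both arguments equal to $2^{-j-1}h$. This gives
$$\|2^jf(2^{-j}h)-2^{j+1}f(2^{-j-1}h)\|\le\sqrt2\,L\,2^{-j/2}\|h\|^{3/2}\qquad(j\ge0).$$
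Hence $Th=\lim_j2^jf(2^{-j}h)$ exists for every $h\in X$, and
$$\|f(h)-Th\|\le5L\|h\|^{3/2}\qquad(\|h\|\le1/4).\tag{9}$$
By (8), $T$ is additive. Since $\|Th\|\le L\|h\|$, it is linear. By (9), it is the Fréchet derivative of $f$ at $0$.

For $x\in M_n(X)$ we have $T_nx=\lim_j2^jf_n(2^{-j}x)$, and $2^{-j}x$ eventually lies in the unit ball. So $T_n$ inherits the upper bound $L$, and the lower bound $c$ when that is assumed.

Finally, assume the lower bound and that $f(B_X)$ is a neighbourhood of $0$. For $y\in Y$ and small $t>0$, write $ty=f(x_t)$. Then $\|x_t\|\le t\|y\|/c$, and (9) gives $T(x_t/t)\to y$ as $t\to0$. The range of $T$ is closed, so $T$ is onto. ∎
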